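\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tHam}{\widetilde{\mathit{Ham}}\,(M,\omega)}

\begin{document}

\title{Poisson brackets, quasi-states and time doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entov, Polterovich and Rosen bounded the non-additivity of a symplectic
quasi-state on a pair of functions by their iterated Poisson brackets.
Their argument relies on the existence of symplectic integrators of every
order. We give a short self-contained proof which needs no integrators.
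It rests on the observation that doubling time doubles the value of a
quasi-morphism, up to a bounded error, while it multiplies an error term
of order $N$ by $2^N$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This note concerns an inequality from function theory on symplectic
manifolds, one of the manifestations of the {\it $C^0$-rigidity of the
Poisson bracket}.

Throughout, $(M,\omega)$ is a closed symplectic manifold of volume $1$,
and $\|A\|=\max_M|A|$. Certain such manifolds carry non-linear functionals
called {\it symplectic quasi-states} \cite{EP}. Entov, Polterovich and
Zapolsky \cite{EPZ} showed that if a quasi-state comes from a stable
quasi-morphism, then its failure to be additive on two functions $F,G$
forces $\|\{F,G\}\|$ to be large. This failure is a $C^0$-continuous
quantity, so the resulting bound survives perturbations which are small
only in the uniform norm. Entov, Polterovich and Rosen \cite{EPR} obtained
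the analogous bound for brackets of any length, with the help of
symplectic integrators.

Our purpose is to prove the latter theorem directly. Apart from the
definitions, we use only the product rule for Hamiltonian flows and
Taylor's formula in one variable.

\subsection{Quasi-morphisms and quasi-states}

We write $\phi_H^t$ for the flow of a Hamiltonian $H$, and $\phi_H$ for
the class of $\{\phi_H^t\}_{t\in[0,1]}$ in the universal cover $\tHam$ of
the group of Hamiltonian diffeomorphisms. Put $\ad_HA=\{A,H\}$. The signs
are such that
$\frac{d}{dt}(A\circ\phi_H^t)=(\ad_HA)\circ\phi_H^t$ for autonomous $H$.

A function $\mu\colon\tHam\to\R$ is a {\it homogeneous quasi-morphism} if
$\mu(g^k)=k\mu(g)$ for all $k\in\Z$ and, for some $C>0$,
\begin{equation}\label{eq-defect}
|\mu(gh)-\mu(g)-\mu(h)|\le C\qquad\text{for all } g,h.
\end{equation}
It is {\it stable} if
\[
\int_0^1\min_M\,(U(t)-V(t))\,dt\le\mu(\phi_V)-\mu(\phi_U)
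\le\int_0^1\max_M\,(U(t)-V(t))\,dt
\]
whenever the Hamiltonians $U(t),V(t)$ have zero mean for each $t$. We
need only the special case
\begin{equation}\label{eq-stable}
|\mu(\phi_U)|\le\int_0^1\|U(t)\|\,dt.
\end{equation}
The quasi-state {\it induced} by such a $\mu$ is
\[
\zeta(F)=\int_MF\,\omega^{\dim M/2}-\mu(\phi_F),\qquad F\in C^\infty(M).
\]
It is monotone, satisfies $\zeta(1)=1$, and is linear on
Poisson-commutative subspaces \cite{EPZ}. In particular,
$|\zeta(F)|\le\|F\|$ and $\zeta(aF+b)=a\zeta(F)+b$ for $a,b\in\R$.

\subsection{Lower bound on higher Poisson brackets}

As in \cite{EPR}, let $\cP_{N-1}$ consist of the Lie monomials in two
variables with $N-1$ brackets, and put
\[
Q_N(F,G)=\sum_{p\in\cP_{N-1}}\|p(F,G)\|,\qquad
\Pi(F,G)=|\zeta(F+G)-\zeta(F)-\zeta(G)|.
\]

\begin{thm}[Entov--Polterovich--Rosen \cite{EPR}]\label{thm-main}
Suppose that $\zeta$ is induced by a stable homogeneous quasi-morphism.
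For each $N\ge1$ there is a constant $C_N$ such that all
$F,G\in C^\infty(M)$ satisfy
\[
\Pi(F,G)\le C_N\,Q_N(F,G)^{1/N}.
\]
\end{thm}

\noindent
For $N\ge2$ our proof gives the explicit value
\[
C_N=4m_N^2\,C^{1-1/N},\qquad m_N=3\prod_{k=2}^{N-1}(2^k+2),
\]
where $C$ is the constant in \eqref{eq-defect}. The case $N=2$ of the
theorem goes back to \cite{EPZ}.

\subsection{Discussion and an open problem}

We keep the general plan of \cite{EPZ,EPR}: evaluate $\mu$ on a product of
flows once by \eqref{eq-defect} and once by stability, and then balance
the two errors by rescaling. In \cite{EPR} the product is a high-order
approximation of $\phi^t_{F+G}$ by flows of $F$ and $G$. This calls for
three further ingredients: Yoshida's theorem \cite{Yoshida} that such
approximations exist, a proposition converting the order of contact of two
flows into that of their Hamiltonians, and an explicit multi-index
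expansion of a composition of flows together with its remainder.

In fact, approximating $\phi^t_{F+G}$ is more than the problem requires.
We may use this flow as a factor as often as we like, and it suffices that
$\mu$ detect {\it some} non-zero multiple of $\Pi(F,G)$. With this
freedom the required product is given by the one-line recursion
\eqref{eq-words} below, which has integer exponents and is checked
directly on Hamiltonians. The first two ingredients disappear. The third
shrinks to Lemma~\ref{lem-taylor}, in which the coefficients of the
expansion never have to be identified.

Cancelling a leading error against a rescaled copy of itself is
Richardson's classical idea. Its multiplicative form underlies the
recursions of Suzuki \cite{Suzuki} and Yoshida \cite{Yoshida}, and, with
inverse factors allowed, that of Jean and Koseleff \cite{JK} (see also
\cite{CW}). Our recursion is a stripped-down relative of these. The idea of
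expanding one flow at a time, used in Lemma~\ref{lem-taylor}, is taken from
\cite{EPR}. Estimates of the same kind occur in the theory of Trotter
error \cite{CSTWZ}.

Like the original proof, ours mixes the flows of $F$ and $G$ and therefore
involves many monomials. It sheds no light on the following question.

\begin{problem}
Does Theorem~\ref{thm-main} remain true for $N\ge3$ if $Q_N(F,G)$ is
replaced by the single term $\|(\ad_F)^{N-1}G\|$?
\end{problem}

\subsection{Words and time doubling}\label{subsec-words}

Recall the following standard rules (see \cite[Chapter 1]{Pbook}). If
paths $u_t,v_t$ starting at the identity are generated by $U(t),V(t)$,
then the paths $u_tv_t$, $u_t^{-1}$ and $u_{\lambda t}$ are generated,
respectively, by
\begin{equation}\label{eq-rules}
U(t)+V(t)\circ u_t^{-1},\qquad -U(t)\circ u_t,\qquad
\lambda U(\lambda t).
\end{equation}
Fix $F,G\in C^\infty(M)$ with zero mean, and set
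\[
\cS=\{\pm F,\ \pm G,\ \pm(F+G)\},\qquad
\delta=\zeta(F)+\zeta(G)-\zeta(F+G).
\]

\begin{defn}
A {\it word} of length $m$ is a sequence of letters
$X_1,\dots,X_m\in\cS$, which we write as the product
$w_t=\phi_{X_1}^t\cdots\phi_{X_m}^t$. Its {\it weight} is
$\sum_i\zeta(X_i)$. Its {\it Hamiltonian} is the zero-mean function
\begin{equation}\label{eq-ham}
K(t)=\sum_{i=1}^m
X_i\circ\bigl(\phi_{X_1}^t\cdots\phi_{X_{i-1}}^t\bigr)^{-1},
\end{equation}
which generates $w_t$ by \eqref{eq-rules}.
\end{defn}

Weights add when words are multiplied. The inverse $w_t^{-1}$ is a word of
opposite weight: reverse the letters and change their signs. The path
$w_{2t}$ is a word of twice the weight: repeat each letter. Hence we may
define words $w^{(N)}$, $N\ge2$, by
\begin{equation}\label{eq-words}
w^{(2)}_t=\phi_F^t\,\phi_G^t\,\phi_{F+G}^{-t},\qquad\quad
w^{(N+1)}_t=w^{(N)}_{2t}\,\bigl(w^{(N)}_t\bigr)^{-2^N}.
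\end{equation}
The first word has length $3$ and weight $\delta$. The step from $N$ to
$N+1$ multiplies the length by $2+2^N$ and the weight by $2-2^N\ne0$.
Therefore
\begin{equation}\label{eq-weight}
w^{(N)}\text{ has length $m_N$ and weight $s_N\delta$, where $s_N$ is a
non-zero integer.}
\end{equation}

Below, $O(\cdot)$ refers to the uniform norm as $t\to0$, and the implied
constants may depend on $F$ and $G$.

\begin{prop}\label{prop-order}
The Hamiltonian $K_N$ of $w^{(N)}$ satisfies $K_N(t)=O(t^{N-1})$.
\end{prop}

\begin{proof}
The case $N=2$ holds because $K_2(0)=F+G-(F+G)=0$. Assume the claim for
some $N$. Since $K_N$ is smooth, $K_N(t)=t^{N-1}P+O(t^N)$ with
$P\in C^\infty(M)$.

Composing a smooth function with a smooth path starting at the identity
changes it by $O(t)$. So, by \eqref{eq-rules}, the paths whose
Hamiltonians are $O(t^{N-1})$ form a group, on which the coefficient of
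$t^{N-1}$ in the Hamiltonian is additive. For $(w_t^{(N)})^{-2^N}$ this
coefficient is $-2^NP$. For $w^{(N)}_{2t}$, which is generated by
$2K_N(2t)$, it is $2^NP$. The two cancel, and $K_{N+1}(t)=O(t^N)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Using the words}

Proposition~\ref{prop-order} is only an asymptotic statement. Taylor's
formula turns it into a bound which is valid for all times and uniform in
$F$ and $G$.

\begin{prop}\label{prop-bound}
For $N\ge2$ and all $t\ge0$,
\[
\|K_N(t)\|\le(2m_N)^N\,t^{N-1}\,Q_N(F,G).
\]
\end{prop}

\noindent
We postpone the verification to Section~\ref{subsec-taylor} and first
deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $N=1$ we have $\Pi(F,G)\le2(\|F\|+\|G\|)=2Q_1(F,G)$. Let $N\ge2$.
Adding constants to $F$ and $G$ affects neither side of the inequality, so
we may assume that both have zero mean. Write $m=m_N$ and $Q=Q_N(F,G)$.

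Fix $t>0$, and regard $w^{(N)}_t$ as the element of $\tHam$ represented by
the path $\tau\mapsto w^{(N)}_{\tau t}$, $\tau\in[0,1]$. It is a product of
$m$ elements $\phi_{tX_i}$, and $\mu(\phi_{tX_i})=-t\zeta(X_i)$. Thus
\eqref{eq-defect} and \eqref{eq-weight} give
\[
\bigl|\mu(w^{(N)}_t)+t\,s_N\delta\bigr|\le mC.
\]
The same path is generated by $tK_N(\tau t)$, so \eqref{eq-stable} and
Proposition~\ref{prop-bound} give
\[
\bigl|\mu(w^{(N)}_t)\bigr|\le\int_0^1t\,\|K_N(\tau t)\|\,d\tau
\le(2mt)^NQ.
\]
As $|s_N|\ge1$ and $|\delta|=\Pi(F,G)$, we conclude that
\[
t\,\Pi(F,G)\le mC+(2mt)^NQ\qquad\text{for every }t>0.
\]
If $Q=0$, letting $t\to\infty$ shows that $\Pi(F,G)=0$. Otherwise choose
$t$ so that $(2mt)^NQ=mC$. Then
\[
\Pi(F,G)\le\frac{2mC}{t}=4m\,(mC)^{1-1/N}Q^{1/N}
\le4m^2C^{1-1/N}Q^{1/N}.\qedhere
\]
\end{proof}

\subsection{Bounding the Taylor remainder}\label{subsec-taylor}

For $A\in C^\infty(M)$ and $n\ge1$ put
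\[
|A|_n=\max_{Y_1,\dots,Y_n\in\cS}\|\ad_{Y_n}\cdots\ad_{Y_1}A\|.
\]
By a polynomial we mean a polynomial in $t$ with coefficients in
$C^\infty(M)$.

\begin{lem}\label{lem-taylor}
Let $u_t$ be a word of length $r\ge0$. For every $A\in C^\infty(M)$ and
$n\ge1$ there is a polynomial $T$ of degree less than $n$ such that
\[
\|A\circ u_t-T(t)\|\le\frac{(rt)^n}{n!}\,|A|_n
\qquad\text{for all }t\ge0.
\]
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$ take $T=A$. For $r\ge1$ write
$u_t=\phi_Y^tv_t$, where $Y\in\cS$ and $v_t$ has length $r-1$. Taylor's
formula for $t\mapsto A\circ\phi_Y^t$, composed with $v_t$, reads
\[
A\circ u_t=\sum_{j=0}^{n-1}\frac{t^j}{j!}\,(\ad_Y^jA)\circ v_t+R(t),
\qquad \|R(t)\|\le\frac{t^n}{n!}\,|A|_n.
\]
Apply the induction hypothesis to $(\ad_Y^jA)\circ v_t$, with $n-j$ in
place of $n$, and note that $|\ad_Y^jA|_{n-j}\le|A|_n$. We obtain a
polynomial of degree less than $n$, with a total error of at most
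\[
\sum_{j=0}^{n}\frac{t^j}{j!}\cdot\frac{((r-1)t)^{n-j}}{(n-j)!}\,|A|_n
=\frac{(rt)^n}{n!}\,|A|_n.
\]
Here the term $j=n$ accounts for $R(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-bound}]
By multilinearity, an iterated bracket of $N$ letters from $\cS$ is a sum
of at most $2^N$ terms, each of which is zero or $\pm p(F,G)$ with
$p\in\cP_{N-1}$. Hence $|X|_{N-1}\le2^NQ_N(F,G)$ for all $X\in\cS$.

By \eqref{eq-ham}, $K_N(t)$ is a sum of $m_N$ terms $X\circ u_t$, where
$X\in\cS$ and $u_t$ is a word of length less than $m_N$. Applying
Lemma~\ref{lem-taylor} with $n=N-1$ to each of them, we find a polynomial
$T$ of degree less than $N-1$ with
\[
\|K_N(t)-T(t)\|\le m_N\,(m_Nt)^{N-1}\,2^NQ_N(F,G)
\qquad\text{for all }t\ge0.
\]
Together with Proposition~\ref{prop-order}, this shows that
$T(t)=O(t^{N-1})$ as $t\to0^+$. Since $\deg T<N-1$, it follows that $T=0$,
and the last display is the required estimate.
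\end{proof}

\begin{thebibliography}{CSTWZ}

\bibitem[CSTWZ]{CSTWZ} A.~M.~Childs, Y.~Su, M.~C.~Tran, N.~Wiebe, S.~Zhu,
{\it Theory of Trotter error with commutator scaling},
Phys. Rev. X {\bf 11} (2021), 011020; arXiv:1912.08854.

\bibitem[CW]{CW} A.~M.~Childs, N.~Wiebe,
{\it Product formulas for exponentials of commutators},
J. Math. Phys. {\bf 54} (2013), 062202; arXiv:1211.4945.

\bibitem[EP]{EP} M.~Entov, L.~Polterovich,
{\it Quasi-states and symplectic intersections},
Comment. Math. Helv. {\bf 81} (2006), 75--99.

\bibitem[EPR]{EPR} M.~Entov, L.~Polterovich, D.~Rosen,
{\it Poisson brackets, quasi-states and symplectic integrators},
Discrete Contin. Dyn. Syst. {\bf 28} (2010), 1455--1468; arXiv:0910.1980.

\bibitem[EPZ]{EPZ} M.~Entov, L.~Polterovich, F.~Zapolsky,
{\it Quasi-morphisms and the Poisson bracket},
Pure Appl. Math. Q. {\bf 3} (2007), 1037--1055; arXiv:math/0605406.

\bibitem[JK]{JK} F.~Jean, P.-V.~Koseleff,
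{\it Elementary approximation of exponentials of Lie polynomials},
Lecture Notes in Comput. Sci. {\bf 1255}, Springer, 1997, 174--188.

\bibitem[P]{Pbook} L.~Polterovich,
{\it The geometry of the group of symplectic diffeomorphisms},
Birkh\"auser, 2001.

\bibitem[S]{Suzuki} M.~Suzuki,
{\it Fractal decomposition of exponential operators with applications to
many-body theories and Monte Carlo simulations},
Phys. Lett. A {\bf 146} (1990), 319--323.

\bibitem[Y]{Yoshida} H.~Yoshida,
{\it Construction of higher order symplectic integrators},
Phys. Lett. A {\bf 150} (1990), 262--268.

\end{thebibliography}

\end{document}
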